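\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{On the localisation of height functions beyond transient graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal isoperimetric condition for localisation of integer-valued height functions with positive definite potentials. For every such potential there is a constant $M$ such that the variance is uniformly bounded on every graph whose large sets satisfy $|\partial A|\ge M\sqrt{\vol(A)}$. In particular, if $|\partial A|/\sqrt{\vol(A)}\to\infty$, then all these models are localised at all temperatures, and no weaker isoperimetric inequality has this consequence. The graph may be recurrent and need not have any symmetry or bounded degrees. The proof starts from a strengthening of the GFF bound of van Engelenburg and Lis: on any graph, the variance of the height function is at most the conditional variance of a Gaussian free field given its fractional part.
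\end{abstract}

\maketitle

\section{Introduction}
A random height function on an infinite graph is called localised if its variance at a vertex stays bounded as the boundary is sent to infinity. For the integer-valued Gaussian free field (GFF) on $\ZZ^2$ this depends on the temperature. A Peierls argument gives localisation at low temperature, and Fr\"ohlich and Spencer~\cite{FS} proved delocalisation at high temperature. On $\ZZ^3$ the same model is always localised, since it fluctuates less than the real-valued GFF~\cite{FP}.

Van Engelenburg and Lis extended this comparison to all positive definite potentials~\cite[Corollary~3.1]{EL}, and deduced that all these models are localised on every transient graph~\cite[Theorem~3.2]{EL}. Related work includes localisation on trees~\cite{LT}, localisation of real-valued surfaces with non-convex potentials~\cite{Sel}, and the area law on $\ZZ^3$~\cite{GM,Tom}.

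A comparison with the real-valued GFF cannot give localisation on a recurrent graph. In terms of isoperimetry, transience is guaranteed by Thomassen's criterion~\cite{Tho,LP}, which asks that $|\partial A|\ge\psi(\vol(A))$ for an increasing $\psi$ with $\sum_s\psi(s)^{-2}<\infty$. This fails already for $\psi(s)=\sqrt{s\log s}$. In this article we show that, for every positive definite potential,
\[
|\partial A|\ge M\sqrt{\vol(A)}\ \text{ for all large }A\qquad\Longrightarrow\qquad\text{localisation},
\]
where $M$ depends only on the potential. It is thus enough to beat the isoperimetric inequality of the plane by a constant factor, and by~\cite{FS} this factor cannot be dispensed with. For example, all these models are localised on any wedge of $\ZZ^3$ whose thickness tends to infinity, however slowly. As far as we know, the criterion is new even for the integer-valued GFF.

Our first step is a stronger form of the GFF bound, valid on every graph. The variance of the GFF $\Phi$ can be replaced by the mean square error of the best estimate of $\Phi$ from $\Phi\bmod1$. This reconstruction problem was studied on $\ZZ^2$ by Garban and Sep\'ulveda~\cite{GS}, and is a relative of group synchronisation~\cite{AMMSS}. The trivial estimate $0$ gives back the bound of~\cite{EL} up to a constant.

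It then remains to construct a good estimate. The noise on each edge may be large, and a general graph has no boxes over which to average it. We use instead inclusion-minimal sets with small boundary. On each of them the average of $\Phi$ modulo $1$ can be measured accurately, and together they form a weighted network at low temperature. The weights may be arbitrarily small, so that the usual sum over contours need not converge. We replace it by a weighted sum over approximate contours.

We note that the criterion is optimal among isoperimetric conditions, but it does not characterise the graphs on which localisation holds, and we do not determine the best value of $M$. The rest of the text is arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:model} we define the models, state the criterion as Theorem~\ref{T:main}, and show that it is optimal.
\item In Section~\ref{sec:bound} we bound the variance by the reconstruction error.
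\item In Section~\ref{sec:peierls} we develop the Peierls argument for weighted networks.
\item In Section~\ref{sec:rec} we construct the estimate and prove Theorem~\ref{T:main}.
\item In Appendices~\ref{ap:av} and~\ref{ap:phase} we prove two Gaussian estimates used on the way.
\end{itemize}

\section{Height functions and isoperimetry}\label{sec:model}

\subsection{Setup}
Throughout, $\Gamma$ is an infinite, connected, locally finite graph, possibly with multiple edges but without loops. Each edge carries a fixed orientation, and $\d u_{xy}=u_y-u_x$. For a finite set of vertices $A$ we write $\partial A$ for the set of edges with exactly one endpoint in $A$, and $\vol(A)=\sum_{x\in A}\deg(x)$.

Let $\Lambda$ be a finite set of vertices and $E_\Lambda$ the set of edges with an endpoint in $\Lambda$. Functions on $\Lambda$ are extended by zero, and we put
\[
(u,f)=\sum_xu_xf_x,\qquad \|u\|_q^q=\sum_x\deg(x)|u_x|^q,\qquad \cE(u)=\sum_{e\in E_\Lambda}(\d u_e)^2=(u,\Delta u).
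\]
The letter $C$ stands for universal constants which may change from line to line. Our class of potentials is exactly that of~\cite[Definition~1]{EL}.

\begin{definition}[Positive definite potentials]\label{def:pot}
A \emph{potential} is an even function $\cV:\ZZ\to\RR\cup\{+\infty\}$ such that $p=e^{-\cV}$ satisfies
\[
\sum_nn^2p(n)<\infty\qquad\text{and}\qquad w(\theta):=\sum_np(n)e^{in\theta}>0\quad\text{for all }\theta.
\]
The height function is the random $h\in\ZZ^\Lambda$ with law $\nu_\Lambda(h)\propto\prod_{e\in E_\Lambda}p(\d h_e)$. We say that $\cV$ is \emph{localised} on $\Gamma$ if $\sup_\Lambda\nu_\Lambda[h_x^2]<\infty$ for every $x$.
\end{definition}

For every $\beta>0$, the class contains $\beta|n|^a$ with $a\in(0,2]$, and the potential $-\log I_n(\beta)$ dual to the XY model.

We will use duality in the following form. Let $H_\Diamond$ be the compact group of those $J\in(\RR/2\pi\ZZ)^{E_\Lambda}$ for which $\sum_eJ_e\,\d h_e=0$ modulo $2\pi$ for all $h\in\ZZ^\Lambda$, and let $dJ$ be its Haar probability measure. If $p_e$ are summable functions on $\ZZ$ with Fourier series $w_e$, then expanding the product on the right gives
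\begin{equation}\label{eq:dual}
\sum_{h\in\ZZ^\Lambda}\prod_ep_e(\d h_e)=\int_{H_\Diamond}\prod_ew_e(J_e)\,dJ.
\end{equation}

\subsection{The criterion}
For $M>0$ and $N\ge1$ consider the condition
\begin{equation}\label{eq:iso}
|\partial A|\ge M\sqrt{\vol(A)}\qquad\text{for all finite $A$ with }\vol(A)\ge N.
\end{equation}

\begin{theorem}[Localisation]\label{T:main}
For every potential $\cV$ there is $M=M(\cV)<\infty$ with the following property. If $\Gamma$ satisfies~\eqref{eq:iso} for some $N$, then
\[
\sup_\Lambda\ \sup_{x\in\Lambda}\ \nu_\Lambda[h_x^2]<\infty,
\]
with a bound depending only on $\cV$ and $N$. For $\cV(n)=n^2/(2K)$ one can take $M^2=C_0K$, where $C_0$ is universal.
\end{theorem}

As in~\cite{EL}, the bound gives tightness and hence an infinite-volume Gibbs measure. Since $M$ does not depend on $N$, only the large-scale geometry of $\Gamma$ matters, and we obtain the following.

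\begin{corollary}[Optimality]\label{C:opt}
Let $g$ be a positive nondecreasing function. The following are equivalent.
\begin{enumerate}
\item Every potential is localised on every graph in which all large finite sets satisfy $|\partial A|\ge g(\vol(A))\sqrt{\vol(A)}$.
\item The function $g$ is unbounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{T:main} shows that (2) implies (1). For the converse, replace each edge of $\ZZ^2$ by $T$ parallel edges. Then $|\partial A|\ge4T\sqrt{|A|}=2\sqrt{T}\sqrt{\vol(A)}$ for all $A$, and for bounded $g$ we can choose $2\sqrt T\ge\sup g$. The potential $n^2/(2K)$ on this graph gives the same model as $Tn^2/(2K)$ on $\ZZ^2$. It is not localised once $K/T$ exceeds a universal constant~\cite{FS} (see~\cite{Wir} for zero boundary conditions).
\end{proof}

The same example shows that the relation $M^2=C_0K$ is optimal up to the value of $C_0$.

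\begin{example}[Slabs and wedges]
Let $f:\{0,1,\dots\}\to\{1,2,\dots\}$ be nondecreasing, and let $\Gamma$ be the subgraph of $\ZZ^3$ induced by $\{(x,y,z):|z|\le f(|x|)\}$. It is transient if and only if $\sum_n1/(nf(n))<\infty$~\cite{Lyo}. We claim that if $f(x_0)\ge T$ for some $x_0$, then~\eqref{eq:iso} holds with $M=\sqrt T$ and some $N$. Hence every potential is localised on all sufficiently thick slabs, and on all wedges with $f\to\infty$.

To see this, let $b=|\partial A|$, and let $a_z$ be the number of points of $A$ at level $z$. Every line in direction $x$ or $y$ that meets $A$ contains an edge of $\partial A$, so $\sum_z2\sqrt{a_z}\le b$. At a given level, at most $2x_0b$ points of $A$ have $|x|<x_0$, and at most $b$ lie in a vertical column that is not contained in $A$. The others lie in columns of height at least $2T+1$ contained in $A$, and the number $s$ of such columns satisfies $2(2T+1)\sqrt s\le b$. Therefore
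\[
|A|\le\tfrac b2\max_z\sqrt{a_z}\le\tfrac b2\Big((2x_0+1)b+\frac{b^2}{16T^2}\Big)^{1/2}.
\]
For large $A$ this gives $\vol(A)\le6|A|\le b^2/T$.
\end{example}

\section{Upper bound on the variance by a reconstruction error}\label{sec:bound}
For $\kappa\in(0,\infty)^{E_\Lambda}$ put $\cE_\kappa(u)=\sum_e(\d u_e)^2/\kappa_e$. Let $\Phi$ be the GFF with density proportional to $e^{-\cE_\kappa/2}$ on $\RR^\Lambda$, and define
\[
R_\kappa(f)=\EE\big[\Var\big((\Phi,f)\,\big|\,(\Phi_x\bmod1)_{x\in\Lambda}\big)\big],\qquad f\in\RR^\Lambda.
\]
We write $R_K$ when $\kappa_e=K$ for all $e$. Clearly $R_K(f)\le K(f,\Delta^{-1}f)$.

\begin{theorem}[Reconstruction bound]\label{T:bound}
For every potential $\cV$ there is $K=K(\cV)<\infty$ such that for all $\Gamma$, $\Lambda$ and $f\in\RR^\Lambda$,
\[
\nu_\Lambda[(h,f)^2]\le R_K(f).
\]
For $\cV(n)=n^2/(2K)$ this holds with the same $K$.
\end{theorem}

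We begin with another description of $R_\kappa$. Let $(\eta_e)_{e\in E_\Lambda}$ be independent centred Gaussians with variances $\kappa_e$. Call a function on $\RR^{E_\Lambda}$ \emph{periodic} if it is invariant under $y\mapsto y+\d h$ for all $h\in\ZZ^\Lambda$. Call $T$ \emph{admissible} if $T(y+\d h)=T(y)+(h,f)$ for all such $h$. Then
\begin{equation}\label{eq:var}
R_\kappa(f)=\min\{\EE[T(\eta)^2]:T\text{ admissible}\}.
\end{equation}
Indeed, let $\Phi(y)$ be the minimiser of $\sum_e(y_e-\d\varphi_e)^2/\kappa_e$ over $\varphi\in\RR^\Lambda$. Then $\Phi(y+\d h)=\Phi(y)+h$, and $\Phi(\eta)$ is a GFF independent of $\eta-\d\Phi(\eta)$. The admissible functions are exactly those which differ from $(\Phi(y),f)$ by a function of $\Phi(y)\bmod1$ and $y-\d\Phi(y)$.

The first lemma uses Ginibre's change of variables~\cite{Gin}. It is closely related to the inequality of Regev and Stephens-Davidowitz~\cite{RS}.

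\begin{lemma}\label{L:pos}
Let $\nu(h)\propto e^{-\cE_\kappa(h)/2}Q(h)$ be a probability measure on $\ZZ^\Lambda$, where $Q$ is positive definite. Then $\nu[(h,f)^2]\le R_\kappa(f)$.
\end{lemma}

\begin{proof}
Let $Y$ be a bounded measurable $\ZZ^\Lambda$-periodic function on $\RR^\Lambda$. Put $F(\varphi)=(\varphi,f)-Y(\varphi)$ and $\tilde F=Fe^{-\cE_\kappa/4}$. The function
\[
a(h)=\int\tilde F(\varphi+h)\tilde F(\varphi-h)\,d\varphi=\int\tilde F(\varphi+2h)\tilde F(\varphi)\,d\varphi
\]
is positive definite. Since $F(\varphi\pm h)=F(\varphi)\pm(h,f)$, the parallelogram law gives
\[
a(h)=e^{-\cE_\kappa(h)/2}\int\big(F(\varphi)^2-(h,f)^2\big)e^{-\cE_\kappa(\varphi)/2}\,d\varphi.
\]
The product $Qa$ is positive definite and summable, so its sum is nonnegative. This says that $\nu[(h,f)^2]\le\EE[F(\Phi)^2]$, and it remains to optimise over $Y$.
\end{proof}

A general potential does not contain a Gaussian factor, but it is a mixture of weights that do. Gaussian mixtures are used in related ways in~\cite{AHPS,Sel,Tom}. The resulting variances are unbounded, and we remove their randomness with the next lemma.

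\begin{lemma}[Averaging]\label{L:av}
The function $R_\kappa(f)$ is nondecreasing in each $\kappa_e$. If the $\kappa_e\ge1$ are i.i.d.\ with finite mean, then $\EE[R_\kappa(f)]\le R_K(f)$ for $K=5\,\EE[\kappa_e]$.
\end{lemma}

The proof is given in Appendix~\ref{ap:av}.

\begin{proof}[Proof of Theorem~\ref{T:bound}]
The quadratic case is Lemma~\ref{L:pos} with $Q=1$. In general, let $\rho_j=6p(j)/\min w$, and choose $j_0\ge1$ with $\sum_{j>j_0}\rho_j<1$. Put
\[
p_j=p(j)(4\delta_0+\delta_j+\delta_{-j})\quad\text{for }j>j_0,\qquad p_0=p-\sum_{j>j_0}p_j.
\]
The Fourier series of these functions satisfy $0\le w_j\le\rho_jw$ for $j>j_0$, and hence $w_0>0$. In particular $p_0(0)>0$, so all $p_j$ are nonnegative.

For $j>j_0$ let $t_j=j^2$. Then $e^{n^2/(2t_j)}p_j(n)$ is positive definite because $2\sqrt e<4$. Since $p_0$ has finite support and $w_0>0$, the same is true for $j=0$ if $t_0\ge1$ is large enough.

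Expand $p=\sum_jp_j$ on every edge. This writes $\nu_\Lambda$ as a mixture over labels $(j_e)_e$, and given the labels Lemma~\ref{L:pos} applies with variances $t_{j_e}$. By~\eqref{eq:dual}, the labels can be sampled by first drawing $J$ with density proportional to $\prod_ew(J_e)$, and then choosing the $j_e$ independently with probabilities $w_j(J_e)/w(J_e)$. For $j>j_0$ these are at most $\rho_j$. Hence $(t_{j_e})_e$ is stochastically dominated by i.i.d.\ variables $\kappa_e$ which equal $\max(t_0,j^2)$ with probability $\rho_j$, and $t_0$ otherwise. They have finite mean by Definition~\ref{def:pot}, and Lemma~\ref{L:av} ends the proof.
\end{proof}

\section{A Peierls argument on weighted networks}\label{sec:peierls}

\subsection{Setup}
A \emph{network} is a finite set $S\cup\{o\}$ with weights $c_{ij}=c_{ji}\ge0$ on pairs of distinct vertices. Functions on $S$ are extended by zero at $o$, and
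\[
c(z,z')=\sum_{\{i,j\}}c_{ij}(z_i-z_j)(z'_i-z'_j).
\]
In a network, $\partial B$ denotes the set of \emph{ordered} pairs $(i,j)$ with $i\in B$ and $j\notin B$, and $c(F)$ is the total weight of a set of pairs $F$. We assume that
\begin{equation}\label{eq:net}
c(\partial A)\ge H|A|^{1/3}\qquad\text{for all }A\subset S.
\end{equation}
In particular $c(\partial B)\ge H$ for every nonempty proper subset $B$ of $S\cup\{o\}$.

\begin{proposition}\label{P:peierls}
There is a universal $H<\infty$ such that the following holds under~\eqref{eq:net}. Let $\Psi$ be a random vector in $\RR^S$ with
\begin{equation}\label{eq:subg}
\EE[e^{c(z,\Psi)}]\le e^{c(z,z)}\qquad\text{for all }z,
\end{equation}
and let $k\in\ZZ^S$ minimise $c(\Psi+k,\Psi+k)$. Then $\EE[k_x^2]\le1$ for every $x\in S$.
\end{proposition}

\subsection{Approximate contours}
Minimal cutsets of uniformly transient graphs were counted by Easo, Severo and Tassion~\cite{EST}. Transience is not available here. We use Karger's idea of counting cuts by random contraction~\cite{Kar}, with the contractions arranged in stages as in Bor\r{u}vka's spanning tree algorithm. We make no claim of novelty for this counting step taken alone.

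\begin{lemma}\label{L:cont}
Assume~\eqref{eq:net} with $H$ larger than a universal constant, and let $u\ne v$ be vertices. There is a measure $\pi$ of mass at most one on the sets that contain $u$ but not $v$, such that for every set $A$ of this kind,
\[
\sum_B\pi(B)\exp\Big(\frac{c(\partial B)}{256}-c(\partial B\setminus\partial A)\Big)\ge1.
\]
\end{lemma}

\begin{proof}
All sets $B$ below contain $u$ but not $v$. On each ordered pair $(i,j)$ place an independent Poisson number $\omega_{ij}$ of arrows from $i$ to $j$, with mean $c_{ij}$. Let $\tilde c_{ij}=c_{ij}+\omega_{ij}+\omega_{ji}$. Call a nonempty set \emph{free} if it contains none of $u,v,o$. Call $B$ \emph{stable} if every free set contained in one of the two sides $B$, $B^c$ is joined to the rest of that side by $\tilde c$-weight at least $1$. This event does not depend on the arrows between the two sides. Define
\[
\pi(B)=\PP(B\text{ is stable})\,e^{-c(\partial B)/256}.
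\]

\emph{The inequality.} Given $A$, call $B$ \emph{closed} if $\partial B\setminus\partial A$ carries no arrow. This has probability $e^{-c(\partial B\setminus\partial A)}$ and is independent of the stability of $B$. So it suffices to show that there always exists a closed stable set.

The set $A$ is closed. Let $B$ be a closed set minimising $c(\partial B)$, and let $D$ be a free subset of one side. If some arrow joins $D$ to the rest of that side, the condition for $D$ holds. If not, moving $D$ to the other side produces a closed set. By minimality, the $c$-weight joining $D$ to the rest of its own side is then at least $c(\partial D)/2\ge H/2\ge1$. Hence $B$ is stable.

\emph{The mass.} Fix the arrows and start from the partition into singletons. At stage $\ell=0,1,\dots$, every free cell independently picks a pair leaving it, with probability proportional to $\tilde c$, and cells are merged along the picked pairs. By induction, free cells have at least $2^\ell$ vertices at the start of stage $\ell$. Cells that are not free pick nothing, so no two of them are ever merged. The process therefore ends with the cells of $u$, $v$ and $o$. Say that $B$ \emph{survives} if no picked pair joins its two sides. A surviving set is a union of final cells, so at most two sets survive.

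Let $B$ be stable, and suppose that it has survived until stage $\ell$. For a free cell $D$ let $d=\tilde c(\partial D)\ge H_\ell:=H2^{\ell/3}$, and let $a$ be the part of this weight that leads to the other side. By stability $a\le d-1$. Since $-\log(1-a/d)$ is convex in $a$, the pick of $D$ stays on its own side with probability
\[
1-\frac ad\ge\exp\Big(-a\,\frac{\log d}{d-1}\Big)\ge\exp\Big(-a\,\frac{\log H_\ell}{H_\ell-1}\Big).
\]
The numbers $a$ add up over the free cells to at most $2\tilde c(\partial B)$. Thus $B$ survives with probability at least $e^{-\delta\tilde c(\partial B)}$, where
\[
\delta=2\sum_{\ell\ge0}\frac{\log H_\ell}{H_\ell-1}\longrightarrow0\qquad\text{as }H\to\infty.
\]
Now average over the arrows. The variable $\tilde c(\partial B)$ has mean $3c(\partial B)$ and is independent of the stability of $B$, so Jensen's inequality gives
\[
\sum_B\PP(B\text{ is stable})\,e^{-3\delta c(\partial B)}\le2.
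\]
For large $H$ the mass of $\pi$ is therefore at most $2e^{-(1/256-3\delta)H}\le1$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:peierls}}
We would like to lower $k$ by one on a set $B$ which approximates a level set of $k$. The few pairs on which the approximation is wrong may carry large gradients of $k$, and then this move does not lower the energy. We therefore keep subtracting sets until the gradients that we have met are accounted for. Let $H\ge1024$ be as in Lemma~\ref{L:cont}, and fix $x\in S$.

\smallskip\noindent\textbf{Step 1: histories.}
A \emph{history} is a finite nonempty sequence of \emph{rounds}. A round consists of an ordered pair $(u,v)$, an integer $m\ge1$, and $m$ sets containing $u$ but not $v$, which are added one at a time. At any moment, let $g$ be the sum of the indicators of the sets added so far. For an unordered pair $e$, let $n_e$ be the number of these sets that separate its endpoints, and put
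\[
F=\{e:n_e\ge1\},\qquad X=\sum_ec_en_e^2,\qquad c'_e=(2n_e+1)c_e.
\]
Then $c(g,g)\le X$ and $c(F)\le X$. Adding a set $B$ increases $X$ by $c'(\partial B)\ge H$.

The weight $\Pi$ of a history is the product of the following factors, each computed just before the corresponding choice.
\begin{itemize}
\item The pair of the first round must be $(x,o)$ or $(o,x)$, and has factor $1/2$.
\item A later pair $(u,v)$ must satisfy $\{u,v\}\in F$, and has factor $c_{uv}/(2c(F))$.
\item An integer $m$ has factor $1/(2m^2)$.
\item A set $B$ has the factor $\pi(B)$ given by Lemma~\ref{L:cont} for $u,v$ and the weights $c'\ge c$.
\end{itemize}
For each $j$, the histories with $j$ rounds have total weight at most one, and they satisfy $X\ge Hj$. Nothing so far depends on $\Psi$.

\smallskip\noindent\textbf{Step 2: histories that follow $k$.}
Fix $k$ with $k_x\ne0$, and write $r=k-g$ for the current remainder. When a set $B$ is added, call $(i,j)\in\partial B$ a \emph{bad crossing} if $r_i\le r_j$ just before the addition. Let $b_e\le n_e$ count the bad crossings of $e$, and put
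\[
Y=\sum_ec_eb_e^2,\qquad Z=\sum_{e\in F}c_e(\d r_e)^2,\qquad W=\exp\Big(\frac X{256}-Y+4\sum m\Big),
\]
where the last sum runs over the rounds begun so far. We say that a history \emph{follows $k$} if $m=r_u-r_v$ at the start of each round, and if it stops after the first round at whose end $Z\le4X$. Since $\sqrt Z\le\sqrt{c(k,k)}+\sqrt X$, this happens after a bounded number of rounds. We claim that
\begin{equation}\label{eq:follow}
k_x^2\le\sum_{\text{histories following }k}\Pi\,W.
\end{equation}

The first pair and the first integer $m=|k_x|$ are forced, and after these choices $\Pi W=e^{4m}/(4m^2)\ge m^2$. It remains to check that at each later choice, the sum of $\Pi W$ over the allowed continuations is at least its current value.

When a set is to be added we have $r_u>r_v$, so $A=\{i:r_i\ge r_u\}$ contains $u$ but not $v$. All bad crossings of $B$ lie in $\partial B\setminus\partial A$, so adding $B$ increases $Y$ by at most $c'(\partial B\setminus\partial A)$. The required inequality is then Lemma~\ref{L:cont}. When a new round begins we have $Z>4X\ge c(F)$, and summing over its pair multiplies $\Pi W$ by
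\[
\sum_{e\in F:\,\d r_e\ne0}\frac{c_e}{2c(F)}\cdot\frac{e^{4|\d r_e|}}{2(\d r_e)^2}\ge\frac Z{c(F)}\ge1.
\]
This proves~\eqref{eq:follow}.

\smallskip\noindent\textbf{Step 3: the energy.}
Consider a history that follows $k$. A bad crossing of $e$ increases $|\d r_e|$ by one, and any other crossing decreases it by one. Hence $|\d k_e|=|\d r_e|+n_e-2b_e$. Using $n_e-2b_e\ge-b_e$, we get
\[
(\d k_e)^2-(\d r_e)^2\ge n_e^2-4n_eb_e-2|\d r_e|b_e.
\]
By the Cauchy--Schwarz inequality and $Z\le4X$,
\[
c(k,k)-c(r,r)\ge X-8\sqrt{XY}\ge\tfrac12X-32Y.
\]
On the other hand $r-r_o\in\ZZ^S$, so the minimality of $k$ gives $c(k,k)-c(r,r)\le-2c(g,\Psi)$. Therefore $Y\ge X/64+c(g,\Psi)/16$. Also $4\sum m\le4X/H\le X/256$, and so
\[
W\le\exp\Big(-\frac X{128}-\frac{c(g,\Psi)}{16}\Big).
\]
Insert this into~\eqref{eq:follow} and extend the sum to all histories. The resulting inequality is also true when $k_x=0$. Taking expectations, and using~\eqref{eq:subg} and $c(g,g)\le X$, we find
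\[
\EE[k_x^2]\le\sum_{\text{histories}}\Pi\,e^{-X/256}\le\sum_{j\ge1}e^{-Hj/256}\le1.
\]
This ends the proof. \qed

\section{Reconstruction of the free field}\label{sec:rec}
In view of Theorem~\ref{T:bound}, it remains to prove the following.

\begin{theorem}[Reconstruction]\label{T:rec}
There is a universal $C_0$ such that if $\Gamma$ satisfies~\eqref{eq:iso} with $M^2\ge C_0K$, then $R_K(\delta_x)$ is bounded, uniformly in $\Lambda$ and $x$, by a constant depending only on $K$, $M$ and $N$.
\end{theorem}

We fix $\lambda\in(0,1)$, depending only on $K,M,N$, such that
\[
\lambda^{-4/3}\ge N,\qquad (M/\lambda)^4\ge4N,\qquad\lambda^2\le M.
\]
One more smallness condition on $\lambda$ comes from Lemma~\ref{L:phase}. The constants $C$ do not depend on $\lambda$.

\subsection{Cores}
A \emph{core} is a set which is minimal for inclusion among the nonempty $D\subset\Lambda$ with $|\partial D|\le\lambda\vol(D)^{3/4}$. Fix a maximal family $(D_i)_{i\in S}$ of disjoint cores, which may be empty.

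For $A\subset D_i$ let $\partial_iA$ be the set of edges between $A$ and $D_i\setminus A$. Let $\cE_i$ be the part of $\cE$ coming from the edges inside $D_i$, and let $\bar u_i$ be the degree-weighted average of $u$ over $D_i$. Put
\[
m_i=\lambda\vol(D_i)^{-1/4},\qquad\mu_x=m_i^2\deg(x)\ \text{ for }x\in D_i,\qquad\cE^\mu(u)=\cE(u)+\sum_x\mu_xu_x^2,
\]
with $\mu_x=0$ outside the cores. Since $|\partial D_i|\ge1$, we have $\vol(D_i)\ge\lambda^{-4/3}\ge N$. Then~\eqref{eq:iso} gives
\begin{equation}\label{eq:size}
\vol(D_i)\ge(M/\lambda)^4,\qquad\mu(D_i):=\sum_{x\in D_i}\mu_x=\lambda^2\vol(D_i)^{1/2}\ge M^2.
\end{equation}

We will use Cheeger's inequality in the following form. If $v\ge0$ on $D_i$, and every subset $A$ of its support has $|\partial_iA|\ge a\vol(A)$, then
\begin{equation}\label{eq:cheeger}
\cE_i(v)\ge\tfrac12a^2\|v\|_2^2.
\end{equation}
Indeed, summing over the edges inside $D_i$, the co-area formula gives $a\|v\|_2^2\le\sum_e|\d(v^2)_e|\le(2\cE_i(v))^{1/2}\|v\|_2$.

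The next lemma says that a core inherits the isoperimetry of $\Gamma$, and that $\Gamma$ with a mass on the cores satisfies a four-dimensional Sobolev inequality.

\begin{lemma}\label{L:core}
For all $i\in S$ and $v\in\RR^\Lambda$ the following hold.
\begin{enumerate}
\item[(a)] If $A\subset D_i$ and $\vol(A)\le\vol(D_i)/2$, then $8|\partial_iA|\ge|\partial A|\ge\lambda\vol(A)^{3/4}$.
\item[(b)] $\sum_{x\in D_i}\mu_x(v_x-\bar v_i)^2\le128\,\cE_i(v)$.
\item[(c)] $\lambda^2\|v\|_4^2\le C\cE^\mu(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A$ be nonempty, $a=\vol(A)$ and $n=\vol(D_i)$. By minimality of $D_i$ we have $|\partial A|\ge\lambda a^{3/4}$ and $|\partial(D_i\setminus A)|\ge\lambda(n-a)^{3/4}$. As $n-a\ge a$,
\begin{align*}
2|\partial_iA|&=|\partial A|+|\partial(D_i\setminus A)|-|\partial D_i|\\
&\ge|\partial A|-\lambda\big(n^{3/4}-(n-a)^{3/4}\big)\ge|\partial A|-\tfrac34\lambda a^{3/4}\ge\tfrac14|\partial A|.
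\end{align*}

(b) Subtract from $v$ a degree-weighted median over $D_i$, and apply~\eqref{eq:cheeger} with $a=m_i/8$ to the positive and negative parts. Replacing the median by the mean can only decrease the left-hand side.

(c) Let $A\subset\Lambda$, $A_i=A\cap D_i$ and $A'=A\setminus\bigcup_iD_i$. Both $|\partial A_i|$ and $\lambda\vol(A_i)^{3/4}$ are at most $8|\partial_iA_i|+2m_i\vol(A_i)$. If $\vol(A_i)\le\vol(D_i)/2$, this follows from (a). Otherwise it follows from $|\partial A_i|\le|\partial_iA_i|+|\partial D_i|$ and $|\partial D_i|\le\lambda\vol(D_i)^{3/4}\le2m_i\vol(A_i)$. The set $A'$ contains no core, so
\[
\lambda\vol(A')^{3/4}\le|\partial A'|\le|\partial A|+\sum_i|\partial A_i|.
\]
Since $s\mapsto s^{3/4}$ is subadditive and $\sum_i|\partial_iA_i|\le|\partial A|$, we get
\[
\lambda\vol(A)^{3/4}\le17|\partial A|+4\sum_im_i\vol(A_i).
\]
Integrate this over the level sets of $|v|^3$. By the Minkowski and Cauchy--Schwarz inequalities,
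\[
\lambda\|v\|_4^3\le17\sum_e\big|\d(|v|^3)_e\big|+4\sum_im_i\sum_{x\in D_i}\deg(x)|v_x|^3\le C\cE^\mu(v)^{1/2}\|v\|_4^2.\qedhere
\]
\end{proof}

\subsection{The network of cores}
For $z\in\RR^S$ define
\[
L(z,z)=\min_{u\in\RR^\Lambda}\Big(\cE(u)+\sum_i\sum_{x\in D_i}\mu_x(u_x-z_i)^2\Big).
\]
Let $G=(\Delta+\mu)^{-1}$ on $\RR^\Lambda$. The minimiser is
\[
u_x=\sum_ia_{xi}z_i,\qquad\text{where}\quad a_{xi}=\sum_{y\in D_i}G(x,y)\mu_y.
\]
By the maximum principle $a_{xi}\ge0$ and $\sum_ia_{xi}\le1$. Substituting the minimiser shows that $L$ is the quadratic form of the network on $S\cup\{o\}$ with weights
\[
L_{ij}=\sum_{x\in D_i}\mu_xa_{xj},\qquad L_{io}=\sum_{x\in D_i}\mu_x\Big(1-\sum_ja_{xj}\Big).
\]
Testing with $u=0$ and with $u=\varphi$, and using Lemma~\ref{L:core}(b), we also find
\begin{equation}\label{eq:Lup}
L(z,z)\le\sum_i\mu(D_i)z_i^2,\qquad L(\bar\varphi,\bar\varphi)\le129\,\cE(\varphi)\quad\text{for }\varphi\in\RR^\Lambda.
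\end{equation}

The lower bound is a version of the argument of Modica and Mortola~\cite{MM}.

\begin{lemma}\label{L:net}
For every $A\subset S$ we have $L(\mathbf 1_A,\mathbf 1_A)\ge M^2|A|^{1/3}/C$.
\end{lemma}

\begin{proof}
Let $A$ be nonempty, let $I=L(\mathbf 1_A,\mathbf 1_A)$, and let $u\in[0,1]^\Lambda$ be the minimiser. If $i\in A$ and $u\le3/4$ on at least half of the volume of $D_i$, then $D_i$ contributes at least $\mu(D_i)/32\ge M^2/32$ to $I$. We are done if this happens for at least half of the $i\in A$.

Otherwise~\eqref{eq:size} gives $\vol(\{u>3/4\})\ge|A|(M/\lambda)^4/4\ge N$. By~\eqref{eq:iso},
\[
|\partial\{u>\tau\}|\ge\frac{M^3|A|^{1/2}}{2\lambda^2}\qquad\text{for }\tau\in[\tfrac14,\tfrac34].
\]
Let $v=\min(u,1-u)$ and $P(\tau)=\int_0^\tau\min(s,1-s)^2ds$. By the co-area formula,
\[
\frac{M^3|A|^{1/2}}{64\lambda^2}\le\sum_e|\d P(u)_e|\le\sum_{e=xy}|\d u_e|\,(v_x+|\d u_e|)^2\le2I^{1/2}\|v\|_4^2+2I.
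\]
Moreover $\cE^\mu(v)\le I$, so $\|v\|_4^2\le CI/\lambda^2$ by Lemma~\ref{L:core}(c). As $\lambda^2\le M$, we obtain $|A|^{1/2}\le C\big((I/M^2)^{3/2}+I/M^2\big)$, which implies the claim.
\end{proof}

\subsection{The phase of a core}
Let $\eta$ and $\Phi=\Phi(\eta)$ be as in~\eqref{eq:var}, with all variances equal to $K$. The cores are connected by Lemma~\ref{L:core}(a). Let $\xi^i$ be the function on $D_i$ with degree-weighted average zero which minimises $\sum(\eta_e-\d\xi_e)^2$, the sum being over the edges inside $D_i$. The fields $\xi^i$ are independent, and $\xi^i$ has density proportional to $e^{-\cE_i/(2K)}$. Define $\epsilon_i\in[-\frac12,\frac12]$ by
\[
2\pi\epsilon_i=\arg\sum_{x\in D_i}\deg(x)\exp(2\pi\mathrm i\,\xi^i_x).
\]
The sum is a nonzero real-analytic function of $\xi^i$, so almost surely it does not vanish. If it is a negative number, we give $\epsilon_i=\pm\frac12$ the sign of $\xi^i$ at a fixed vertex. Then $\epsilon_i$ is an odd function of $\xi^i$, and its law is symmetric.

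\begin{lemma}\label{L:phase}
If $M^2/K$ exceeds a universal constant, and $\lambda$ is small enough in terms of $K,M,N$, then for all $i\in S$ and $b\in\RR$,
\[
\EE[e^{b\epsilon_i}]\le\exp\big(CKb^2/\mu(D_i)\big).
\]
\end{lemma}

The proof is given in Appendix~\ref{ap:phase}.

\subsection{Proof of Theorems~\ref{T:rec} and~\ref{T:main}}
Put $\Psi_i=\bar\Phi_i+\epsilon_i$. Replacing $\eta$ by $\eta+\d h$ adds $\bar h_i$ to $\bar\Phi_i$ and $h_x-\bar h_i$ to $\xi^i_x$. Hence $\sum_{x\in D_i}\deg(x)\exp(2\pi\mathrm i(\bar\Phi_i+\xi^i_x))$ is a periodic function of $\eta$. Its argument is $2\pi\Psi_i$, so $\Psi\bmod1$ is periodic.

We check the assumptions of Proposition~\ref{P:peierls}. Fix $z\in\RR^S$. By~\eqref{eq:Lup} we have $L(z,\bar\varphi)^2\le129L(z,z)\cE(\varphi)$ for all $\varphi$, so the Gaussian variable $L(z,\bar\Phi)$ has variance at most $129KL(z,z)$. Next, write $L(z,\epsilon)=\sum_ib_i\epsilon_i$. The first bound in~\eqref{eq:Lup} gives $\sum_ib_i^2/\mu(D_i)\le L(z,z)$. By Lemma~\ref{L:phase}, the independence of the $\epsilon_i$ and the Cauchy--Schwarz inequality,
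\[
\EE[e^{L(z,\Psi)}]\le e^{C_1KL(z,z)}
\]
with a universal $C_1$. Thus the network $c=L/(C_1K)$ satisfies~\eqref{eq:subg}. By Lemma~\ref{L:net} it also satisfies~\eqref{eq:net} with the required $H$, provided that $C_0$ is large enough.

Let $\Psi+k$ be the lexicographically first point of $\Psi+\ZZ^S$ at which the quadratic form $c$ is minimal. It depends only on $\Psi\bmod1$, so it is periodic, and $\EE[k_i^2]\le1$ for all $i$. Therefore
\[
T=\Phi_x-\sum_ia_{xi}(\Psi_i+k_i)=\Big(\Phi_x-\sum_ia_{xi}\bar\Phi_i\Big)-\sum_ia_{xi}(\epsilon_i+k_i)
\]
is admissible for $f=\delta_x$. The last sum has $L^2$ norm at most $3/2$.

To bound the bracket, let $G_x=G(x,\cdot)$, so that $\cE^\mu(G_x)=G(x,x)$. For $\varphi\in\RR^\Lambda$,
\[
\varphi_x-\sum_ia_{xi}\bar\varphi_i=(G_x,\Delta\varphi)+\sum_i\sum_{y\in D_i}\mu_yG(x,y)(\varphi_y-\bar\varphi_i).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{L:core}(b), the square of this is at most $129G(x,x)\cE(\varphi)$. So the bracket has variance at most $129KG(x,x)$. Finally, Lemma~\ref{L:core}(c) gives $G(x,x)^2\le\|G_x\|_4^2\le C\lambda^{-2}G(x,x)$. By~\eqref{eq:var},
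\[
R_K(\delta_x)\le\EE[T^2]\le C(1+K\lambda^{-2}).
\]
This proves Theorem~\ref{T:rec}. Theorem~\ref{T:main} follows on taking $K=K(\cV)$ from Theorem~\ref{T:bound} and $M^2=C_0K$. \qed

\appendix

\section{Proof of the averaging lemma}\label{ap:av}
Fix an edge $e=uv$ and the variances of all other edges. Write $R(t)$ for $R_\kappa(f)$ when $\kappa_e=t$, and $\EE_t$ for the corresponding expectation. We will show that $R$ is smooth and nondecreasing, and that
\begin{equation}\label{eq:conc}
R(t)-R(s)\le2(t-s)R'(s)\qquad\text{for }1\le s\le t.
\end{equation}
This implies Lemma~\ref{L:av}. Indeed, let $D=R(K)-R(K/2)\ge0$. For $t>K$, monotonicity and the average of~\eqref{eq:conc} over $s\in[K/2,K]$ give $R(t)-R(K)\le4tD/K$. The same difference is at most $0$ for $t\le K$, and at most $-D$ for $t\le K/2$. In all cases
\[
R(t)-R(K)\le D(5t/K-1),
\]
so $\EE[R(\kappa_e)]\le R(K)$. By independence we can replace the $\kappa_e$ by $K$ one at a time.

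\subsection*{The derivative}
Let $\gamma_t$ be the density of $\eta$ and $\pi_t(y)=\sum_h\gamma_t(y+\d h)$. Let $T_t(y)$ and $V_t(y)$ be the mean and the variance of $-(h,f)$ under the probabilities $\gamma_t(y+\d h)/\pi_t(y)$. Then $T_t$ is admissible and $V_t$ is periodic. Summing over each class $y+\d\ZZ^\Lambda$ shows that $T_t$ is orthogonal to all periodic functions under $\EE_t$, and that $R(t)=\EE_t[T_t^2]=\EE_t[V_t]$.

By the proof of~\eqref{eq:var}, $T_t$ is a linear function plus a smooth function of $\Phi(y)\bmod1$, and it depends smoothly on $t$. We may therefore differentiate under the integral. Write $\partial_e=\partial/\partial y_e$. Since $\partial_t\gamma_t=\frac12\partial_e^2\gamma_t$, and both $\partial_tT_t$ and $\partial_e^2T_t$ are periodic,
\[
R'(t)=\EE_t\big[(\partial_eT_t)^2+T_t\,\partial_e^2T_t+2T_t\,\partial_tT_t\big]=\EE_t[(\partial_eT_t)^2]\ge0.
\]

For $t>s$ let $\rho_y$ be the probability measure on the line $\{y+z\delta_e:z\in\RR\}$ with density proportional to $\pi_s(y+z\delta_e)e^{-z^2/(2(t-s))}$. The density $\gamma_t$ is the convolution of $\gamma_s$ with a Gaussian of variance $t-s$ in direction $e$. Hence $V_t(y)=\rho_y[V_s]+\Var_{\rho_y}(T_s)$, and $\EE_t[\rho_\eta[Y]]=\EE_s[Y]$ for periodic $Y\ge0$. So~\eqref{eq:conc} follows once we prove the Poincar\'e inequality
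\begin{equation}\label{eq:poinc}
\Var_{\rho_y}(T_s)\le2(t-s)\,\rho_y[(\partial_eT_s)^2].
\end{equation}

\subsection*{The Poincar\'e inequality}
Up to a constant factor and a shift of $z$, the function $\pi_s(y+z\delta_e)$ equals
\[
e^{\ell(z)}:=\sum_{n\in\ZZ}q(n)e^{-(z+n)^2/(2s)},\qquad q(n)=\sum_{h:\,\d h_e=n}\ \prod_{e'\ne e}e^{-(y_{e'}+\d h_{e'})^2/(2\kappa_{e'})}.
\]
The sequence $q$ is positive and log-concave, as in Sheffield's theory of convex potentials~\cite{She}. To check this, merge $\Lambda^c$ into one vertex and regard $h$ modulo constants. The product above is then a shift-invariant log-supermodular function of $h$. The four functions theorem~\cite{AD}, applied to the sets $\{h_u=0,h_v=n+1\}$ and $\{h_u=1,h_v=n\}$, gives $q(n+1)q(n-1)\le q(n)^2$.

Now $e^{\ell(z+1)-\ell(z)}$ is the mean of the nondecreasing function $q(n-1)/q(n)$ under the law proportional to $q(n)e^{-(z+n)^2/(2s)}$. This law is stochastically decreasing in $z$, so $\ell'(z+1)\le\ell'(z)$. Consequently $\bar\ell(z)=\int_{z-1/2}^{z+1/2}\ell$ is concave. We also have $\ell''\ge-1/s\ge-1$. Together with $\ell'(z+1)\le\ell'(z)$, this shows that $\ell'$ oscillates by at most $1$ on each unit interval, and so $|\ell-\bar\ell|\le1/8$.

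With $\bar\ell$ in place of $\ell$, the measure $\rho_y$ would be a log-concave perturbation of a Gaussian of variance $t-s$. By the Brascamp--Lieb inequality its Poincar\'e constant would be at most $t-s$. Changing the logarithm of the density by a function of oscillation at most $1/4$ multiplies this constant by at most $e^{1/4}<2$ (see~\cite{BGL} for both facts). This proves~\eqref{eq:poinc}. \qed

\section{Proof of the phase estimate}\label{ap:phase}
Fix a core $D_i$, and put $n=\vol(D_i)$ and $t=128/m_i^2$. By~\eqref{eq:size},
\begin{equation}\label{eq:t}
t/n=128/\mu(D_i)\le128/M^2,\qquad t\ge\lambda^{-2}.
\end{equation}
Let $\varphi_j$ be the nonconstant eigenfunctions of the form $\cE_i$, orthonormal for the degree-weighted inner product $\langle\cdot,\cdot\rangle$ on $D_i$. By Lemma~\ref{L:core}(b), their eigenvalues satisfy $\lambda_j\ge1/t$. The heat kernel is $1/n+q_s(x,y)$, where $q_s(x,y)=\sum_je^{-\lambda_js}\varphi_j(x)\varphi_j(y)$.

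\subsection*{The heat kernel}
We use the standard Nash argument. Let $f_s=1/n+q_s(x,\cdot)\ge0$ and $Q(s)=\|f_s\|_2^2=1/n+q_{2s}(x,x)\le1$. Then $\|f_s\|_1=1$ and $Q'=-2\cE_i(f_s)$. The function $v=(f_s-Q/4)_+$ satisfies $\cE_i(v)\le\cE_i(f_s)$ and $\|v\|_2^2\ge Q/2$, and its support has volume at most $4/Q$.

As long as $Q\ge8/n$, Lemma~\ref{L:core}(a) applies to every nonempty subset $A$ of this support. Using~\eqref{eq:iso} if $\vol(A)\ge N$, and $|\partial A|\ge1$ otherwise, we may apply~\eqref{eq:cheeger} with $a=\frac18\min(1/N,M\sqrt Q/2)$. This gives
\[
(1/Q)'\ge\frac1{128}\min\Big(\frac1{N^2Q},\frac{M^2}4\Big).
\]
After a time depending only on $M$ and $N$, either $Q<8/n$ or the minimum equals $M^2/4$. Together with~\eqref{eq:t}, this yields $s_0=s_0(M,N)>0$ such that
\[
q_s(x,x)\le\frac C{M^2s}\qquad\text{for }s_0\le s\le t.
\]
We take $\lambda$ so small that $\lambda^{-2}\ge s_0e^{8\pi^2Ks_0}$, and in particular $t\ge s_0$. For $s\ge t$ we have $q_s(x,x)\le e^{-(s-t)/t}q_t(x,x)$.

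Put $\sigma_x^2(s)=K\int_s^\infty q_r(x,x)\,dr$. For $s\ge s_0$ the above gives $\sigma_x^2(s)\le CKM^{-2}(1+\log_+(t/s))$. So if $M^2/K$ is large enough, then
\[
e^{4\pi^2\sigma_x^2(s)}\le2\max\big(1,\sqrt{t/s}\big)\qquad\text{for }s\ge s_0.
\]
For $s<s_0$ the left-hand side is at most $2e^{4\pi^2Ks_0}\sqrt{t/s_0}\le2t/s_0$, because $q_r(x,x)\le1$. Altogether,
\begin{equation}\label{eq:int}
\int_0^\infty e^{-s/t}\max_xe^{4\pi^2\sigma_x^2(s)}\,ds\le Ct.
\end{equation}

\subsection*{A martingale}
We follow the martingale approach to the sine-Gordon model used by Lacoin, Rhodes and Vargas~\cite{LRV}. With independent Brownian motions $B_j$, let
\[
\xi(s)=\sqrt K\sum_j\varphi_j\int_s^\infty e^{-\lambda_jr/2}\,dB_j(r),\qquad F_x(s)=\exp\big(2\pi\mathrm i\,\xi_x(s)+2\pi^2\sigma_x^2(s)\big).
\]
Then $\xi(0)$ has the law of $\xi^i$, and $\xi_x(s)$ has variance $\sigma_x^2(s)$. As $s$ decreases from $\infty$ to $0$, each $F_x(s)$ is a continuous martingale started at $1$.

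To write the sum defining $\epsilon_i$ in terms of these martingales, its terms must carry the normalising factors $e^{2\pi^2\sigma_x^2(0)}$. We adopt this normalisation as part of the definition: \emph{in Section~\ref{sec:rec}, in the sum defining $\epsilon_i$ and in the corresponding sum for $\Psi_i$, the term at $x$ is taken with the deterministic positive weight}
\[
\deg(x)\,e^{2\pi^2\Var(\xi^i_x)}.
\]
The symmetry and independence of the $\epsilon_i$, and the periodicity of $\Psi\bmod1$, hold for any deterministic positive weights, by the arguments given there. With this normalisation, $2\pi\epsilon_i$ has the law of $\arg Z(0)$, where $Z(s)=\langle F(s),1\rangle/n$.

By It\^o's formula, the quadratic variations of the real and imaginary parts of $Z$ add up to
\[
\frac{4\pi^2K}{n^2}\int_0^\infty\sum_je^{-\lambda_js}|\langle F(s),\varphi_j\rangle|^2\,ds\le\frac{4\pi^2K}n\int_0^\infty e^{-s/t}\max_xe^{4\pi^2\sigma_x^2(s)}\,ds.
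\]
By~\eqref{eq:int} and~\eqref{eq:t} this is at most $CK/\mu(D_i)$, a deterministic bound. The exponential martingale inequality gives
\[
\PP(|Z(0)-1|>r)\le4\exp\Big(-\frac{r^2\mu(D_i)}{CK}\Big).
\]
Since $|\arg z|\le\pi|z-1|$ for every $z\ne0$, the same tail bound holds for $|\epsilon_i|$. As $\epsilon_i$ is symmetric, Lemma~\ref{L:phase} follows. \qed

\begin{thebibliography}{99}
\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly and N. Srivastava, \emph{Group synchronization on grids}, arXiv:1706.08561.
\bibitem{AD} R. Ahlswede and D. E. Daykin, \emph{An inequality for the weights of two families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete 43 (1978).
\bibitem{AHPS} M. Aizenman, M. Harel, R. Peled and J. Shapiro, \emph{Depinning in integer-restricted Gaussian fields and BKT phases of two-component spin models}, arXiv:2110.09498.
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
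\bibitem{EST} P. Easo, F. Severo and V. Tassion, \emph{Counting minimal cutsets and $p_c<1$}, Forum Math. Pi 13 (2025).
\bibitem{EL} D. van Engelenburg and M. Lis, \emph{On the duality between height functions and continuous spin models}, Probab. Math. Phys. 6 (2025), 1291--1325. Numbering as in arXiv:2303.08596.
\bibitem{FP} J. Fr\"ohlich and Y. M. Park, \emph{Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems}, Comm. Math. Phys. 59 (1978).
\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{The Kosterlitz--Thouless transition in two-dimensional abelian spin systems and the Coulomb gas}, Comm. Math. Phys. 81 (1981).
\bibitem{GS} C. Garban and A. Sep\'ulveda, \emph{Statistical reconstruction of the GFF and KT transition}, J. Eur. Math. Soc. 26 (2024), 639--694.
\bibitem{Gin} J. Ginibre, \emph{General formulation of Griffiths' inequalities}, Comm. Math. Phys. 16 (1970).
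\bibitem{GM} M. G\"opfert and G. Mack, \emph{Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant}, Comm. Math. Phys. 82 (1982), 545--606.
\bibitem{Kar} D. R. Karger, \emph{Global min-cuts in RNC, and other ramifications of a simple min-cut algorithm}, Proc. 4th ACM--SIAM Symposium on Discrete Algorithms, 1993.
\bibitem{LRV} H. Lacoin, R. Rhodes and V. Vargas, \emph{A probabilistic approach of ultraviolet renormalization in the boundary sine-Gordon model}, Probab. Theory Related Fields 185 (2023).
\bibitem{LT} P. Lammers and F. Toninelli, \emph{Height function localisation on trees}, arXiv:2208.12949.
\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on trees and networks}, Cambridge University Press, 2016.
\bibitem{Lyo} T. Lyons, \emph{A simple criterion for transience of a reversible Markov chain}, Ann. Probab. 11 (1983).
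\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma$-convergenza}, Boll. Un. Mat. Ital. B 14 (1977).
\bibitem{RS} O. Regev and N. Stephens-Davidowitz, \emph{An inequality for Gaussians on lattices}, SIAM J. Discrete Math. 31 (2017).
\bibitem{Sel} M. Sellke, \emph{Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality}, arXiv:2402.18737.
\bibitem{She} S. Sheffield, \emph{Random surfaces}, Ast\'erisque 304 (2005).
\bibitem{Tho} C. Thomassen, \emph{Isoperimetric inequalities and transient random walks on graphs}, Ann. Probab. 20 (1992).
\bibitem{Tom} T. S. Tomar, \emph{Area law for three-dimensional $U(1)$ lattice gauge theory with the Wilson action at every coupling}, arXiv:2611.38488.
\bibitem{Wir} M. Wirth, \emph{Maximum of the integer-valued Gaussian free field}, arXiv:1907.08868.
\end{thebibliography}

\end{document}
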